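\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,times}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\p}{\partial}
\newcommand{\step}[2]{\vskip.1in\noindent\textsc{Step #1.} \textit{#2}\vskip.1in}

\begin{document}

\title[Coisotropic submanifolds of codimension two]{Existence of smooth coisotropic submanifolds of codimension two in contact manifolds}
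\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a contact manifold of dimension at least $7$, every closed cooriented submanifold of codimension two is isotopic, inside any given neighborhood, to a smooth coisotropic submanifold. We also prove the existence $h$-principle for such coisotropic submanifolds which are everywhere transverse to the contact structure.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A hypersurface in a contact manifold is automatically coisotropic, and so it carries a characteristic foliation. Much of contact topology has been read off from these foliations, from the work of Bennequin \cite{Ben83} and Giroux \cite{Gi91} in dimension $3$ to that of Breen, Christian, Honda and Huang \cite{BCHH} in higher dimensions. Codimension two is the first case in which being coisotropic is a genuine constraint.

Throughout the paper $(M,\xi=\ker\alpha)$ is a contact manifold of dimension $2n+1$, not necessarily compact. Submanifolds are embedded and of class $C^{\infty}$.

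\begin{definition}
A submanifold $Y \subset M$ is \emph{coisotropic} if $T_xY \cap \xi_x$ is a coisotropic subspace of $(\xi_x,d\alpha)$ for all $x \in Y$ (see \cite{Hua15}). It is \emph{nonsingular} if it is everywhere transverse to $\xi$.
\end{definition}

If $Y$ has codimension two and $\beta=\alpha|_Y$, then $Y$ is coisotropic precisely when
\begin{equation} \label{eqn:coiso}
\beta \wedge (d\beta)^{n-1}=0.
\end{equation}
The opposite condition, that this form vanish nowhere, defines contact submanifolds. Their existence problem was solved by Casals, Pancholi and Presas \cite{CPP21}. Equation \eqref{eqn:coiso} is a closed condition, and the standard methods of \cite{Gro86} do not provide closed embedded solutions.

The closest earlier result is due to Huang \cite{Hua20}. In dimension $5$ he calls the solutions of \eqref{eqn:coiso} \emph{coLegendrians}. He shows that a closed $3$-submanifold with trivial normal bundle can be approximated by a coLegendrian with isolated cone singularities. His construction rests on a feature of codimension two: a codimension one submanifold of a hypersurface is coisotropic as soon as it is tangent to the characteristic foliation. The cones appear at the sources and sinks of that foliation.

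We solve the codimension two problem in all higher dimensions. No cones are needed, and the normal bundle need not be trivial.

\begin{theorem} \label{thm:approx}
Suppose $\dim M \geq 7$. Let $Y \subset M$ be a closed cooriented submanifold of codimension two, and let $\Ncal$ be a neighborhood of $Y$. Then $Y$ is isotopic in $\Ncal$ to a smooth coisotropic submanifold $Y'$. Moreover, $Y'$ is transverse to $\xi$ away from finitely many circles.
\end{theorem}

In particular every knot $S^{2n-1} \subset S^{2n+1}$, $n \geq 3$, has a smooth coisotropic representative for every contact structure on $S^{2n+1}$.

Whether the circles can be avoided turns out to be a question of homotopy theory. Let $\nu=TM|_Y/TY$ be the normal bundle.

\begin{definition}
A \emph{polarization} of a codimension two submanifold $Y$ is an isotropic subbundle $E \subset \xi|_Y$ such that $TM|_Y=TY \oplus E$. A \emph{formal polarization} is a homotopy of monomorphisms $\nu \to TM|_Y$ which starts at a splitting of $TM|_Y \to \nu$ and ends at a monomorphism onto an isotropic subbundle of $\xi|_Y$.
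\end{definition}

A polarization determines a formal one, namely the constant homotopy. A polarized submanifold is nonsingular. Conversely, the polarizations of a nonsingular coisotropic submanifold form a nonempty contractible space, so such a submanifold has a canonical class of formal polarizations.

\begin{theorem} \label{thm:h-principle}
Let $M,Y,\Ncal$ be as in Theorem~\ref{thm:approx}. Then $Y$ is isotopic in $\Ncal$ to a nonsingular coisotropic submanifold $Y'$ if and only if it has a formal polarization. One can arrange that the isotopy carries any given formal polarization to the canonical class of $Y'$.
\end{theorem}

\begin{exam}
Consider the standard contact spheres $S^{2n-1} \subset S^{2n+1}$ with $n \geq 3$. If $n$ is even, the contact structure of $S^{2n-1}$ has a nowhere vanishing section. This gives a polarization (see Section~\ref{sec:polarizations}), so there are nonsingular coisotropic spheres arbitrarily close to $S^{2n-1}$. If $n$ is odd, $S^{2n-1}$ has no tangent $2$-plane field. A nonsingular coisotropic submanifold of codimension two has a characteristic foliation of rank two, so the circles in Theorem~\ref{thm:approx} cannot be avoided in this case.
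\end{exam}

Both theorems are deduced from the next one, whose proof occupies most of the paper. Define the \emph{defect set} $Z(Y) \subset Y$ to be the support of $\beta \wedge (d\beta)^{n-1}$. A \emph{deformation} of a polarized submanifold $(Y,E)$ supported in a set $C$ consists of a smooth ambient isotopy $\phi_t$ supported in $C$, together with polarizations $E_t$ of $\phi_t(Y)$ which start at $E$ and agree with $E$ outside $C$.

\begin{theorem} \label{thm:polarized}
Suppose $\dim M \geq 7$. Let $(Y,E)$ be a polarized submanifold of codimension two, without boundary but possibly noncompact, such that $Z(Y)$ is compact. Then $(Y,E)$ can be deformed to a coisotropic submanifold. The isotopy can be chosen arbitrarily $C^0$-small, and the deformation can be supported in any given neighborhood of $Z(Y)$.
\end{theorem}

The plan of the proof is borrowed from Thurston's construction of $2$-dimensional foliations \cite{Thu74}. One first solves the equation outside some standard holes, each of which has a monodromy. The fillable monodromies form a normal subgroup. By a simplicity theorem, which in our case is due to Rybicki \cite{Ryb10}, it is then enough to fill one nontrivial hole.

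Two things have to be added to this plan. First, we need one nontrivial \emph{embedded} filling. Second, simplicity gives no control on the size of a filling, while the room around a hole in $M$ is limited. A single device, in the tradition of the plugs of \cite{Wil66,BCHH}, deals with both problems. It is a contact vector field with an attracting disk of zeros. Its symmetries provide the nontrivial filling. Its flow contracts the contact form, so that an arbitrarily large filling can be stored in a region of fixed size. Finally, to produce the holes we use rescaled Darboux charts and a bounded number of rounds of local moves, as in Donaldson's method \cite{Don96,IMP00}.

Section~\ref{sec:basics} sets up the local model, and Section~\ref{sec:holes} fills the holes. Theorem~\ref{thm:polarized} is proved in Section~\ref{sec:approx}, and Theorems~\ref{thm:approx} and \ref{thm:h-principle} in Section~\ref{sec:polarizations}.

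\begin{remark}
As in \cite{Hua20}, Theorems~\ref{thm:approx} and \ref{thm:h-principle} approximate $Y$ as a subset. If $\Ncal$ is a thin tubular neighborhood, then $Y'$ projects onto $Y$ and hence is Hausdorff close to it. We do not claim that $Y'$ lies in a Morse hypersurface, as Huang's coLegendrians do, and we prove no parametric statement. The argument does not cover dimension $5$; see Remark~\ref{rmk:dim 5}.
\end{remark}

\section{Basics on coisotropic graphs} \label{sec:basics}

\emph{From now on $n \geq 3$.} We put $m=n-2 \geq 1$ and $q=2m+1$.

Let us first justify \eqref{eqn:coiso}. If $\beta_x=0$, then $T_xY$ is a hyperplane in $\xi_x$, hence coisotropic. Otherwise $W=\ker\beta_x$ has a $2$-dimensional symplectic orthogonal $W^{\perp} \subset \xi_x$, which is either isotropic or symplectic. Accordingly $W$ is either coisotropic or symplectic, and \eqref{eqn:coiso} excludes exactly the second case.

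Let $(P,\alpha_P)$ be a contact manifold of dimension $q$. We write $X_H$ for the contact vector field with $\alpha_P(X_H)=H$. If $S$ is a surface with local coordinates $x=(x_1,x_2)$, then $P \times T^{\ast}S$ has the contact form $\alpha_P-y \cdot dx$. A \emph{connection} is a family
\[
A=A_1(p,x)\,dx_1+A_2(p,x)\,dx_2
\]
of $1$-forms on $S$ parameterized by $p \in P$. Its graph $\Gamma(A)=\{y=A\}$ has codimension two. Unless stated otherwise, it carries the \emph{vertical} polarization given by the cotangent fibers. We need four facts about graphs.

\begin{itemize}
\item[(G1)] $\Gamma(A)$ is coisotropic exactly at the zeros of the \emph{curvature}
\[
\Omega=\alpha_P([\p_{x_1}+X_{A_1},\ \p_{x_2}+X_{A_2}]).
\]
Indeed, the kernel of $\beta=\alpha_P-A$ is the sum of $\ker\alpha_P$ and the span of the two fields $\p_{x_i}+X_{A_i}$. These fields preserve $\ker\alpha_P$, so they are $d\beta$-orthogonal to it, and $d\beta$ takes the value $-\Omega$ on them. We call $A$ \emph{flat} if $\Omega=0$.

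\item[(G2)] If two connections agree outside a compact set, then linear interpolation gives a deformation of one graph to the other. It can be supported in any neighborhood of the closure of the union of the nontrivial vertical segments joining them.

\item[(G3)] Let $g_x\colon P' \to P$ be a family of equidimensional contact embeddings, with $g_x^{\ast}\alpha_P=c\,\alpha_{P'}$. Then
\[
\widehat g(p,x,y)=\bigl(g_x(p),\ x,\ cy+\alpha_P(\p_x g)\bigr)
\]
pulls $\alpha_P-y \cdot dx$ back to $c(\alpha_{P'}-y \cdot dx)$. It maps fibers onto fibers. We call $\widehat g$ a \emph{gauge transformation}.

\item[(G4)] Write $x=(s,t)$. If $\p_s g=X_{A_1} \circ g$, then $\widehat g^{-1}(\Gamma(A))$ is the graph of a connection $A'_2\,dt$, whose curvature is $\p_s A'_2$. If in addition $\p_t g=X_{A_2} \circ g$ along a line $\{s=s_0\}$, then $A'_2=0$ over that line. For a sequence of connections tending to $0$ in $C^{\infty}_{\mathrm{loc}}$, such $\widehat g$ can be chosen to exist on any given compact set eventually, and to tend to the identity in $C^{\infty}_{\mathrm{loc}}$.
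\end{itemize}

\section{Filling holes} \label{sec:holes}

The goal of this section is the following statement. We give $\Rbb^q$ its standard contact form, and write $D(R) \subset \Rbb^2$ for the closed disk of radius $R$.

\begin{prop} \label{prop:hole}
There exist a closed ball $B \subset \Rbb^q$, an open set $U_0$ with $0 \in U_0 \Subset \operatorname{int} B$, and $\epsilon>0$ with the following property. For every $0<r<1$ there are an open square $Q \Subset (-r,r)^2$ centered at $0$, a number $R$, and a compact set $C'$ in the interior of
\[
C=B \times [-r,r]^2 \times D(R) \subset \Rbb^q \times T^{\ast}\Rbb^2,
\]
such that the following holds. If $|A_2| \leq \epsilon$, $\p_s A_2$ is supported in $U_0 \times Q$, and $A_2=0$ to the right of $Q$, then $\Gamma(A_2\,dt)$ has a deformation supported in $C'$ to a coisotropic submanifold.
\end{prop}

\subsection{Stoppable Hamiltonians}

Fix a smooth function $\chi\colon \Rbb \to [0,1]$ which equals $1$ on $(-\infty,-\tfrac12]$ and $0$ on $[\tfrac12,\infty)$. For $H \in C_c^{\infty}(P \times \Rbb)$ put
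\[
\Gamma_H=\Gamma\bigl(\chi(s)H(p,t)\,dt\bigr) \subset P \times T^{\ast}\Rbb^2.
\]

\begin{definition}
$H$ is \emph{stoppable} if $\Gamma_H$ has a compactly supported deformation to a coisotropic submanifold.
\end{definition}

Let $\widetilde G$ be the group of compactly supported contact isotopies of $P$ starting at the identity, modulo compactly supported homotopy with fixed ends. Let $G$ be the group of their endpoints. Each $H$, viewed as a time-dependent Hamiltonian, defines a class $[H] \in \widetilde G$, and every class arises in this way.

\begin{lemma} \label{lem:normal}
Stoppability of $H$ depends only on $[H]$. The stoppable classes form a normal subgroup of $\widetilde G$.
\end{lemma}

\begin{proof}
Suppose $[H]=[H']$ and $H'$ is stoppable. Choose a compactly supported family of contactomorphisms $g_{s,t}$ which is the flow of $H$ for $s \leq -1$ and the flow of $H'$ for $s \geq 1$, and which is independent of $(s,t)$ for $t \ll 0$ and for $t \gg 0$. By (G3), the image of the zero section under $\widehat g$ is the graph of a flat connection. Over $\{s \geq 1\}$, replace this connection by $\chi(s-L)H'dt$ with $L$ large. The result agrees with $\chi(s)H\,dt$ outside a compact set, so (G2) applies. For large $L$ the translate of the deformation which stops $H'$ is supported over $\{s>1\}$. Hence $H$ is stoppable.

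If $H$ and $H'$ are stoppable, then so is $H(p,t)+H'(p,t-L)$ for large $L$, since the two deformations take place over disjoint ranges of $t$. This gives products. The cotangent lift of $t \mapsto -t$ gives inverses. Gauge transformations with $g_x$ independent of $x$ give conjugates.
\end{proof}

Rybicki's theorem \cite{Ryb10} states that \emph{if $P$ is connected, then $G$ is perfect and simple.} We need the following consequence, for which we include a proof.

\begin{lemma} \label{lem:simple}
If $P$ is connected, then a normal subgroup $N \subset \widetilde G$ with nontrivial image in $G$ is all of $\widetilde G$.
\end{lemma}

\begin{proof}
The kernel $\pi$ of $\widetilde G \to G$ is central. Simplicity gives $\widetilde G=N\pi$, so $N$ contains the commutator subgroup $\widetilde G'$. Perfectness gives $\widetilde G=\widetilde G'\pi$. It remains to show that $\widetilde G'=\widetilde G$.

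Exhaust $P$ by compact sets. Let $\Pcal_k$ be the group of contact isotopies which start at the identity and are supported in the $k$-th set, with the $C^{\infty}$-topology. It is a connected Polish group. The standard chart at the identity of the contactomorphism group (see \cite{Ban97}) shows that a loop in $\Pcal_k$ which is $C^1$-close to the constant loop is null-homotopic. So the null-homotopic loops form an open subgroup of the closed subgroup of all loops in $\Pcal_k$. By separability, $\pi$ is countable.

The preimage of $\widetilde G'$ in $\Pcal_k$ therefore has countable index, and is not meager. It consists of those elements which, in some $\Pcal_l$, are products of finitely many commutators and a null-homotopic loop. Hence it is an analytic set and has the Baire property. By Pettis's theorem it is open \cite[Theorems 21.6 and 9.9]{Kec95}, so it equals $\Pcal_k$.
\end{proof}

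\subsection{The trap}

Let $(V',\alpha')$ be the standard $J^1(\Rbb^{m-1})$, and let
\[
V=V' \times T^{\ast}\Rbb=J^1(\Rbb^m), \qquad \alpha_V=\alpha'-b\,da,
\]
with coordinates $(v',a,b)$. The contact vector field $\p_a$ has Hamiltonian $-b$.

\begin{lemma} \label{lem:trap}
There are commuting contact vector fields $X=X_K$ and $X'=X_{K'}$ on $V$ with the following properties.
\begin{itemize}
\item[(T1)] $K+b$ has compact support, contained in $\{a>0\}$.
\item[(T2)] On $\supp K'$, the coordinates $v',b$ are bounded and $a$ is bounded above. On $\{a \leq 0\}$ we have $K'=K'_-(v',b)$, where $K'_- \not\equiv 0$.
\item[(T3)] Let $\psi_u$ be the flow of $X$, and write $\psi_u^{\ast}\alpha_V=c_u\alpha_V$. There is an open ball $U \Subset \{a<0\}$, of width less than $1$ in the $a$-direction, whose forward orbit is relatively compact and on which $c_u \to 0$ uniformly as $u \to +\infty$.
\end{itemize}
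\end{lemma}

\begin{proof}
Work first on another copy of $J^1(\Rbb^m)$, with coordinates $(x,y,z)$ and form $dz-y \cdot dx$. The flow of a Hamiltonian $F$ is given by
\[
\dot x=-F_y, \qquad \dot y=F_x+F_z\,y, \qquad \dot z=F-y \cdot F_y.
\]
For $\mu>0$ the Hamiltonian $-z-\mu y_1$ generates $X_0=\mu\p_{x_1}-y \cdot \p_y-z\p_z$. The contactomorphism
\[
(x,y,z) \longmapsto \bigl(x,\ e^{x_1/\mu}(y+\mu^{-1}z e_1),\ e^{x_1/\mu}z\bigr)
\]
takes $X_0$ to $\mu\p_{x_1}$. So we may identify this copy with $V$ in such a way that $X_0=\p_a$.

Put $\varrho=(|y|^2+z^2)^{1/2}$ and $\Delta=\{|x|<1,\ \varrho<1\}$. Let $\kappa$ be a function which vanishes near $\overline\Delta$ and equals $1$ outside $\{|x|<2,\ \varrho<2\}$. Let $X$ be generated by $-z-\mu\kappa y_1$. Then $X=X_0$ outside a compact set, and (T1) holds after a translation in $a$. On $\Delta$ we have $X=-y \cdot \p_y-z\p_z$. On the compact set $\{|x| \leq 2,\ 1 \leq \varrho \leq 2\}$, $X$ differs from this radial field by $O(\mu)$. Hence we can fix $\mu$ so small that
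\begin{equation} \label{eqn:radial}
X(\varrho) \leq -\varrho/2 \quad \text{on } \{\varrho \geq 1\}.
\end{equation}

Choose $f(x) \not\equiv 0$ with compact support in $\{|x|<1\}$. On the forward invariant set $\Delta$, let $X'$ be generated by $f(x)z$. It commutes with $X$, so it has a unique $X$-invariant extension to the open set $\Delta^{\ast}=\bigcup_{u \geq 0}\psi_{-u}(\Delta)$. This extension vanishes outside
\[
\{x \in \supp f,\ \varrho \leq 1\}\ \cup\ \bigcup_{u \geq 0}\psi_{-u}\bigl(\{x \in \supp f,\ \varrho=1\}\bigr).
\]
By \eqref{eqn:radial}, the terms with $u \geq 2$ lie in $\{\varrho>2\}$, where $X=\p_a$. So the displayed set is the union of a compact set and the backward $\p_a$-rays issuing from a compact set. It is closed in $V$ and contained in $\Delta^{\ast}$. Therefore $X'$ extends smoothly by zero to $V$, with support as in (T2).

On $\{a \leq 0\}$ the field $X'$ commutes with $\p_a$, so $K'$ is independent of $a$ there. The backward orbit of a point of $\Delta$ with $f(x)z \neq 0$ enters $\{a<0\}$, and $X' \neq 0$ along it. This proves (T2).

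Finally, let $U \Subset \Delta^{\ast} \cap \{a<0\}$ be a small ball. After a bounded time it flows into $\Delta$, where $\psi_u$ multiplies $dz-y \cdot dx$ by $e^{-u}$. On compact sets this form differs from $\alpha_V$ by a bounded factor, which gives (T3).
\end{proof}

We will insert the trap by regarding one manifold as a product in two different ways. Let
\[
P_1=V' \times T^{\ast}(\Rbb/\Zbb), \qquad \alpha_1=\alpha'-\rho\,d\varphi',
\]
with coordinates $(v',\varphi',\rho)$. Let $\Abb$ be the annulus $\{9<s^2+t^2<16\}$. Choose coordinates $(a,\theta) \in \Rbb \times \Rbb/6\Zbb$ on $\Abb$ such that $a \to -\infty$ at the outer boundary, the half strip $\{s<0,\ |t|<2\}$ meets $\Abb$ in $\{|\theta|<2\}$, and $\theta=t$ there. Let $(b',\tau)$ be the dual coordinates. The substitution $\varphi=\varphi'+a$, $b=b'-\rho$ gives
\[
\alpha_1-b'da-\tau\,d\theta=\alpha_V-\rho\,d\varphi-\tau\,d\theta.
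\]
Thus, writing $T$ for the torus with coordinates $(\varphi,\theta)$, we have
\begin{equation} \label{eqn:two products}
P_1 \times T^{\ast}\Abb=V \times T^{\ast}T.
\end{equation}
For $H \in C_c^{\infty}(P_1 \times (-1,1))$, define a function on $V \times T$ by
\[
H^{\flat}(v',a,b,\varphi,\theta)=\chi(a)\,H(v',\varphi-a,-b,\theta).
\]

\begin{lemma} \label{lem:insert}
Let $\Sigma \subset V \times T$ be a compact set containing $\supp(K+b) \times T$. Let $h$ be a smooth function on $V \times T$ which equals $H^{\flat}$ outside $\Sigma$. Then $\Gamma_H \subset P_1 \times T^{\ast}\Rbb^2$ has a compactly supported deformation to a submanifold $Y_h$ such that:
\begin{itemize}
\item outside the region \eqref{eqn:two products}, $Y_h$ is coisotropic;
\item inside it, $Y_h=\Gamma(K\,d\varphi+h\,d\theta)$, with polarization $\langle\p_{\rho},\p_{\tau}\rangle$ over $\Sigma$.
\end{itemize}
If we fix $\Sigma$, a compact set containing $\supp H$, and a bound for $|H|$ and $|h|$, then the deformation can be supported in a fixed compact set.
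\end{lemma}

\begin{proof}
Consider the connection which equals $H\,dt$ over the part of the half strip beyond the outer boundary of $\Abb$, equals $\chi(a)H\,d\theta$ over $\Abb$, and vanishes elsewhere. By (G2) we may deform $\Gamma_H$ to its graph, which is coisotropic outside \eqref{eqn:two products}. Inside \eqref{eqn:two products} this graph is
\[
\{\rho=-b,\ \tau=H^{\flat}\},
\]
with polarization $\langle\p_b,\p_{\tau}\rangle$. For every $0 \leq \kappa \leq 1$, the plane $\langle(1-\kappa)\p_b+\kappa\p_{\rho},\ \p_{\tau}\rangle$ is isotropic, lies in the contact structure, and is transverse to the graph. Taking $\kappa$ to be a cutoff function, we make the polarization equal to $\langle\p_{\rho},\p_{\tau}\rangle$ over a neighborhood of $\Sigma$. Now apply (G2) in $V \times T^{\ast}T$ to the connections $-b\,d\varphi+H^{\flat}d\theta$ and $K\,d\varphi+h\,d\theta$. The last assertion follows from the description of the supports in (G2).
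\end{proof}

Results about $P_1$ can be transferred to other contact manifolds, because of the following observation.
\begin{itemize}
\item[($\ast$)] Every relatively compact open subset of $P_1$ has a contact embedding into every contact manifold of dimension $q$.
\end{itemize}
Indeed, $P_1=J^1(\Rbb^{m-1} \times S^1)$. The product of a Legendrian knot with the zero section is a Legendrian $S^1 \times \Rbb^{m-1}$ in $\Rbb^3 \times T^{\ast}\Rbb^{m-1}$. So ($\ast$) follows from the fiberwise scaling of $P_1$, the Legendrian neighborhood theorem, and the dilations of $\Rbb^q$.

\begin{remark} \label{rmk:dim 5}
This is where we need $n \geq 3$. For $n=2$, the role of $P_1$ would be played by a circle, which does not embed in an interval.
\end{remark}

\subsection{Fillings of arbitrary size}

\begin{prop} \label{prop:all stoppable}
If $P$ is a connected contact manifold of dimension $q$, then every $H \in C_c^{\infty}(P \times \Rbb)$ is stoppable.
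\end{prop}

\begin{proof}
Let $\eta$ be a bump function on $(-1,1)$ with small positive integral. On $P_1$ consider $H=\eta(t)K'_-(v',-\rho)$. It has compact support. Its endpoint is a small time flow of a nonzero vector field, so it is not the identity.

By (T2), the function $h=\eta(\theta)K'$ agrees with $H^{\flat}$ outside a compact set. The connection $K\,d\varphi+h\,d\theta$ is flat, since
\[
[\p_{\varphi}+X,\ \p_{\theta}+\eta X']=\eta[X,X']=0.
\]
So $H$ is stoppable by Lemma~\ref{lem:insert}. Using ($\ast$) and (G3), we transplant $H$ and its deformation to $P$. The proposition now follows from Lemmas~\ref{lem:normal} and \ref{lem:simple}.
\end{proof}

\subsection{Fillings of bounded size}

\begin{proof}[Proof of Proposition~\ref{prop:hole}]
We let the hole fall into the trap, and fill it once it has become small enough.

\step{1}{Coordinates along the trapped orbits.}

Let $U$ be as in (T3), and let $I=(-2,2)$. The map $(v,u) \mapsto (\psi_u(v),\ u \bmod 1)$ is an open embedding $U \times \Rbb \to V \times \Rbb/\Zbb$. Indeed, two distinct points with the same image would give $v_2=\psi_{-k}(v_1)$ with $v_1,v_2 \in U$ and an integer $k \geq 1$. This is impossible, since $\psi_{-k}$ translates $U$ by $-k$ in the $a$-direction. By (G3) we obtain a contact embedding
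\begin{gather*}
\Psi\colon U \times T^{\ast}(\Rbb \times I) \longrightarrow V \times T^{\ast}T, \\
\Psi(v,u,\theta,\sigma,\tau)=\bigl(\psi_u(v),\ u,\ \theta,\ K(\psi_u(v))+c_u(v)\sigma,\ c_u(v)\tau\bigr),
\end{gather*}
which maps fibers onto fibers. We also have an embedding $\iota\colon U \to P_1$, given by $\iota(v',a,b)=(v',-a,-b)$, with $\iota^{\ast}\alpha_1=\alpha_V$.

\step{2}{A uniform filling for $P_1$.}

We claim that there is a compact set $C_1 \subset P_1 \times T^{\ast}\Rbb^2$ such that every $H \in C_c^{\infty}(\iota(U) \times (-1,1))$ with $|H| \leq 1$ is stopped by a deformation supported in $C_1$.

Put $H_U(v,\theta)=H(\iota(v),\theta)$. For $L \geq 1$ define $h_L$ on $V \times T$ by
\[
h_L(\psi_u(v),u,\theta)=c_u(v)\,\chi(u-L)\,H_U(v,\theta), \qquad (v,u,\theta) \in U \times \Rbb \times I,
\]
and by $h_L=0$ elsewhere. This function is smooth, since the backward orbits of $U$ leave every compact set uniformly. For $u \leq 0$ we have $c_u=1$, and $\psi_u$ is a translation in $a$. Hence $h_L=H^{\flat}$ outside a compact set $\Sigma$ which does not depend on $H$ or $L$. We enlarge $\Sigma$ so that it contains $\supp(K+b) \times T$ and $\psi_u(U) \times T$ for all $u \geq 0$. By (T3), $|h_L|$ is bounded independently of $H$ and $L$. So Lemma~\ref{lem:insert} deforms $\Gamma_H$ to $Y_{h_L}$ within a fixed compact set.

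Outside the image of $\Psi$, the submanifold $Y_{h_L}$ is coisotropic, because $K\,d\varphi$ is flat. Inside it we have
\[
\Psi^{-1}(Y_{h_L})=\Gamma\bigl(\chi(u-L)H_U\,d\theta\bigr).
\]
Identify $I$ with $\Rbb$ by a diffeomorphism fixing $[-1,1]$ pointwise, and apply Proposition~\ref{prop:all stoppable} with $P=U$. It stops $H_U$ by a deformation with some compact support $C_H \subset U \times T^{\ast}(\Rbb \times I)$, over which we have no control. Translate this deformation by $L$ in the $u$-direction and push it forward by $\Psi$. By (T3), if $L$ is large enough in terms of $C_H$, then the new support lies over $\Sigma$ and satisfies $|\rho-K| \leq 1$ and $|\tau| \leq 1$. The polarizations match there, and the result is coisotropic. This proves the claim.

\step{3}{Transfer to $\Rbb^q$ and rescale.}

By ($\ast$), a relatively compact neighborhood of the union of $\overline{\iota(U)}$ and the projection of $C_1$ embeds in $\Rbb^q$. Let $U_0$ be the image of $\iota(U)$. We may assume $0 \in U_0$. By (G3) and Step 2, there are $\epsilon>0$ and $R_0>1$ such that every $H$ supported in $U_0 \times (-1,1)$ with $|H| \leq \epsilon$ is stopped within a fixed compact subset of $\{|p|,|x|,|y|<R_0\}$.

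Suppose that $|A_2| \leq \epsilon$, that $\p_sA_2$ is supported in $U_0 \times (-1,1)^2$, and that $A_2=0$ for $s \geq 1$. Then (G2) deforms $\Gamma(A_2\,dt)$ to $\Gamma_H$ with $H=A_2|_{s=-1}$. So after increasing $R_0$, the same conclusion holds for $\Gamma(A_2\,dt)$, and $U_0 \Subset \{|p|<R_0\}$.

Take $B=\{|p| \leq R_0\}$. Given $r$, put $d=r/R_0<1$ and apply the contactomorphism $(p,x,y) \mapsto (p,d\,x,y/d)$. This only weakens the bound required of $A_2$. The proposition follows with $Q=(-d,d)^2$ and $R=R_0/d$.
\end{proof}

\section{Approximation of polarized submanifolds} \label{sec:approx}

In this section we prove Theorem~\ref{thm:polarized}. Write $Z=Z(Y)$, and extend $E$ to an isotropic subbundle of $\xi$ near $Y$.

\subsection{Rescaled charts}

The model is $M_0=\Rbb^q \times T^{\ast}\Rbb^2$, where $\Rbb^q=\Cbb^m_w \times \Rbb_z$, with the form
\[
\alpha_0=dz+\lambda-y \cdot dx.
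\]
Here $\lambda$ is the radial Liouville form on $\Cbb^m$. Let $Y_0=\{y=0\}$. Let $\Gcal$ be the group generated by the Heisenberg translations of $\Rbb^q$, by $U(m)$, and by the cotangent lifts of the isometries of $\Rbb^2$. It acts properly on $M_0$, preserves $\alpha_0$, and commutes with the projection $M_0 \to Y_0$.

The purpose of a polarization is to make $Y$ look like $Y_0$ on small scales.

\begin{lemma} \label{lem:charts}
For each integer $j \geq 1$ and each $e \in Z$ there is an embedding $\Phi_e^j$ of the ball of radius $j$ in $M_0$ into $M$, with $\Phi_e^j(0)=e$, such that the following hold as $j \to \infty$, uniformly in $e$.
\begin{itemize}
\item[(C1)] $(\Phi_e^j)^{\ast}\alpha=\delta_j^2\alpha_0$ for constants $\delta_j$, and the diameter of the image tends to $0$.
\item[(C2)] On each compact set, the preimage of $Y$ is eventually the graph of a connection which tends to $0$ in $C^{\infty}$. The pullback of $E$ tends to the vertical plane field.
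\item[(C3)] If $\Phi_{e_j}^j(C) \cap \Phi_{e'_j}^j(C) \neq \varnothing$ for a fixed compact set $C$ and infinitely many $j$, then a subsequence of the transition maps $(\Phi_{e_j}^j)^{-1}\Phi_{e'_j}^j$ converges in $C^{\infty}_{\mathrm{loc}}$ to an element of $\Gcal$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $W=TY \cap \xi$, so that $\xi|_Y=W \oplus E$. The form $d\alpha$ pairs $W^{\perp}$ and $E$ nondegenerately. Hence $S=W^{\perp} \oplus E$ is symplectic, $E$ is Lagrangian in $S$, and $S^{\perp} \subset W$. Choose a Lagrangian complement $F$ of $E$ in $S$. Then $W$ is the sum of $S^{\perp}$ and the graph of a homomorphism $\ell\colon F \to E \cong F^{\ast}$. Choose a metric on $F$ and a compatible complex structure on $S^{\perp}$.

Fix $j$. By a \emph{frame} at $e$ we mean a symplectic isomorphism $\Cbb^m \times T^{\ast}\Rbb^2 \to \xi_e$ which maps $\Cbb^m$ unitarily to $S^{\perp}$, maps the $y$-plane to $E$, and maps the $x$-plane to $F$ by $j^{-1}$ times an isometry. Frames form a principal bundle with group $U(m) \times O(2)$. In a frame $f$ we have $W=\{y=j^{-2}\ell_f x\}$, where the matrices $\ell_f$ are bounded over $Z$ independently of $j$.

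The Darboux theorem with parameters gives charts $\Phi_f$, depending smoothly on $f$, such that $\Phi_f^{\ast}\alpha=\alpha_0$ and the derivative of $\Phi_f$ at $0$ restricts to $f$. For frames over $Z$ they are defined on a common neighborhood of $0$. Let
\[
D_{\delta}(w,z,x,y)=(\delta w,\delta^2z,\delta x,\delta y).
\]
We examine $\Phi_f D_{\delta}$ as $\delta \to 0$, with $j$ still fixed.

Near $0$ the set $\Phi_f^{-1}(Y)$ is a graph $y=j^{-2}\ell_f x+cz+O(2)$. Hence its image under $D_{\delta}^{-1}$ converges in $C^{\infty}_{\mathrm{loc}}$ to $\{y=j^{-2}\ell_f x\}$, uniformly in $f$. If we identify each contact hyperplane with $\Cbb^m \times \Rbb^4$ by forgetting $z$, then $D_{\delta}$ acts on it by a scalar. So the pullback of $E$ converges to the vertical plane field.

Next suppose that $\Phi_f D_{\delta}(C)$ meets $\Phi_{f'}D_{\delta}(C)$ along a sequence $\delta \to 0$. After passing to a subsequence, $f$ and $f'$ converge to frames at the same point, which differ by some $g \in U(m) \times O(2)$. The manifold $(M_0,\alpha_0)$ is itself a Heisenberg group. Write $\Phi_f^{-1}\Phi_{f'}=\gamma\Theta$, where $\gamma$ is a translation of this group and $\Theta(0)=0$. The maps $\Theta$ are $C^{\infty}$-bounded, so by Taylor's formula the $(w,x,y)$-components of $D_{\delta}^{-1}\Theta D_{\delta}$ converge to those of $g$. The $z$-component then converges as well, since these maps fix $0$ and preserve $\alpha_0$. The translations $D_{\delta}^{-1}\gamma D_{\delta}$ are eventually bounded in terms of $C$ alone, by the intersection assumption. So a subsequence of the transition maps converges to $\gamma_{\infty}g$ for a translation $\gamma_{\infty}$. Since $\Phi_{f'}(0) \in Y$, the point $\gamma_{\infty}(0)$ lies on $\{y=j^{-2}\ell_f x\}$.

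Choose $\delta_j$ so small that all these limits are attained up to $1/j$ in the $C^j$-norm on the ball of radius $j$, with $C$ equal to that ball, and that the images of the ball have diameter less than $1/j$. Put $\Phi_e^j=\Phi_f D_{\delta_j}$ for any frame $f$ at $e$. Then (C1) and (C2) hold. So does (C3), because a translation taking $0$ into $Y_0$ belongs to $\Gcal$.
\end{proof}

\subsection{Sweeping the defect into holes}

\begin{proof}[Proof of Theorem~\ref{thm:polarized}]
Take $B$ and $U_0$ from Proposition~\ref{prop:hole}, and open sets $0 \in U_3 \Subset U_2 \Subset U_1 \Subset U_0$. We suppress the index $j$. All assertions are meant for large $j$, and ``small'' means tending to zero as $j \to \infty$, uniformly over the charts.

\step{1}{Choose the charts.}

By properness, there is a bounded open neighborhood $O$ of $0 \in M_0$ such that $g(0) \in U_3 \times (-1,1)^2 \subset Y_0$ whenever $g \in \Gcal$ and $g(\overline O)$ meets $\overline O$. Choose a maximal family of points $e_i \in Z$ for which the sets $\Phi_i(O)$, where $\Phi_i=\Phi_{e_i}$, are pairwise disjoint. The family is finite, since these sets have equal volume. By maximality and (C3), every point of $Z$ lies over $U_3 \times (-1,1)^2$ in one of the charts $\Phi_i$.

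For every compact $C \subset M_0$ there is a number $N(C)$, independent of $j$, such that each $\Phi_i(C)$ meets at most $N(C)$ of the sets $\Phi_k(C)$. Indeed, the set $\{g \in \Gcal : g(C) \cap C \neq \varnothing\}$ is compact. So among sufficiently many of its elements there are two with $g(O) \cap g'(O) \neq \varnothing$. By (C3) and the disjointness of the sets $\Phi_k(O)$, this bounds the number in question.

For the sets $B \times D(2) \times D(R)$ we can use one bound $N$ which is independent of $R$, although how large $j$ must be depends on $R$. The reason is that $\Gcal$ commutes with the projection to $Y_0$, so the compact subset of $\Gcal$ just considered does not depend on $R$.

\step{2}{Place the holes.}

Fix $r$ with $N(4r)^2<1$, and let $Q,R,C' \subset C$ be given by Proposition~\ref{prop:hole}. Write $C+c$ for the translate of $C$ by a vector $c$ in the $x$-plane. We choose $c_i \in D(1)$ one at a time so that the sets $\Phi_i(C+c_i)$ are pairwise disjoint.

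At most $N$ of the sets already chosen meet $\Phi_i(B \times D(2) \times D(R))$. By (C3), each of them projects, in the $i$-th chart, into a disk of radius $2r$ in the $x$-plane. The concentric disks of radius $4r$ cannot cover $D(1)$. Any $c_i \in D(1)$ outside them will do.

\step{3}{Move the defect.}

In the $i$-th chart, $Y$ is the graph of a small connection. By (G4), after a small gauge transformation this connection has the form $A_2\,dt$, with curvature $\Omega=\p_sA_2$. Let $\eta$ be a compactly supported cutoff function on $Y_0$. Let $J$ be an interval, and let $\zeta(s)$ increase from $0$ to $1$ within $J$. Replace $A_2$ by
\[
A_2-\int_{-\infty}^s \eta\Omega\,ds'+\zeta(s)\int_{-\infty}^{\infty}\eta\Omega\,ds'.
\]
This is a $C^{\infty}$-small change with compact support, and the new curvature is
\[
(1-\eta)\Omega+\zeta'(s)\int_{-\infty}^{\infty}\eta\Omega\,ds'.
\]
Call the set of $(p,s,t)$ such that $s \in J$ and $(p,t)$ lies in the projection of $\supp\eta$ the \emph{target} of this move. Outside the target, the move creates no curvature, and it removes the curvature wherever $\eta=1$. There is a similar move with $s$ and $t$ interchanged.

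Choose intervals $J_1 \Subset J'_1$ and $J_2$, in fixed positions relative to $c_i$, with $J'_1 \times J_2 \Subset Q+c_i$. The \emph{$i$-th sweep} consists of two moves.
\begin{itemize}
\item First move in the $s$-direction, with $J=J_1$. Take $\eta$ supported in $U_2 \times (-2,2)^2$ and equal to $1$ near the closure of $U_3 \times (-1,1)^2$.
\item Then move in the $t$-direction, with $J=J_2$. Take $\eta$ supported in $U_1 \times J'_1 \times (-3,3)$ and equal to $1$ near the closure of $U_2 \times J_1 \times (-2,2)$.
\end{itemize}
The second move clears the target of the first. Thus, up to small displacements, the sweep removes the defect near the closure of $U_3 \times (-1,1)^2$ and deposits it over $U_1 \times J'_1 \times J_2$.

The $i$-th sweep is supported in $\Phi_i(C^{\ast})$, where $C^{\ast}=B \times D(5) \times D(1)$. Divide the indices into $N(C^{\ast})+1$ classes so that these sets are disjoint within each class. Perform the sweeps one class at a time. By (C3) and Step 1, each round is $C^{\infty}$-small on compact sets in every chart, so (C2) persists. In particular the next round can be performed, and $Y$ stays transverse to $E$ throughout.

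Each point of $Y$ undergoes a bounded number of small displacements. The defect at a point of $Z$ is removed by some sweep, by Step 1, and a sweep creates defect only in its final target. Hence at the end the defect set is a union of compact pieces, the $i$-th of which lies over a fixed compact subset of $U_0 \times Q$, translated by $c_i$, in the $i$-th chart.

\step{4}{Fill the holes.}

Translate the $i$-th chart so that $c_i=0$. By Step 2, only the $i$-th piece of the defect set meets $C$. Apply (G4), taking for $\{s=s_0\}$ the line through the right side of $Q$. The gauge transformation is small. So on a slightly smaller product box, which still contains $C'$ in its interior, $Y$ becomes a graph $\Gamma(A_2\,dt)$ as in Proposition~\ref{prop:hole}.

By (C2), $E$ is close to the vertical polarization. We can therefore deform it, inside $C$, to be vertical near $C'$. Now apply Proposition~\ref{prop:hole} for every $i$. The supports are disjoint, and the result is coisotropic.

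The whole deformation consists of a bounded number of rounds. Each round is supported in disjoint sets of small diameter near $Z$. So for large $j$ it is $C^0$-small and supported in the given neighborhood of $Z$.
\end{proof}

\section{Existence of polarizations} \label{sec:polarizations}

In this section $Y$ is closed and cooriented. We first make $Y$ a contact submanifold, using two known results.
\begin{itemize}
\item Every almost contact structure on a closed manifold is homotopic to a contact structure \cite{BEM15}.
\item In codimension two and ambient dimension at least $5$, every formal isocontact embedding is homotopic, through formal isocontact embeddings, to an isocontact embedding \cite[Theorem 2 of the arXiv version]{CPP21}.
\end{itemize}
Here a formal isocontact embedding of $(Y,\xi_Y)$ is a smooth embedding together with a homotopy of its differential, through monomorphisms, to a monomorphism $F$ such that $F^{-1}(\xi)=\xi_Y$ and $F|_{\xi_Y}$ is conformally symplectic. We apply the second result in the ambient manifold $\Ncal$, which we may assume to be open.

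By a \emph{formal symplectic normal} we mean a homotopy of monomorphisms $\nu \to TM|_Y$ from a splitting to an orientation-preserving isomorphism $\iota$ onto a symplectic subbundle of $\xi|_Y$. Extend such a homotopy to a homotopy of automorphisms of $TM|_Y$. This deforms $TY$ to a complement of $\iota(\nu)$, and then to the sum of $\iota(\nu)^{\perp}$ and the Reeb line. In particular $Y$ acquires an almost contact structure. The two results above now give the following.

\begin{lemma} \label{lem:contact}
Given a formal symplectic normal, $Y$ is isotopic in $\Ncal$ to a contact submanifold. The isotopy is covered by a family of formal symplectic normals which ends with the constant homotopy at the symplectic normal bundle.
\qed
\end{lemma}

Suppose $Y$ is a contact submanifold, so that $\xi|_Y=\xi_Y \oplus \nu$. Choose compatible complex structures on both summands. If $\zeta\colon \nu \to \xi_Y$ is antilinear and nowhere zero, then it can be normalized to an isometric embedding, which reverses the sign of $d\alpha$. \emph{The graph of the normalized map is a polarization of $Y$.}

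\begin{proof}[Proof of Theorem~\ref{thm:h-principle}]
The condition is clearly necessary. Conversely, let a formal polarization end at $e\colon \nu \to \xi|_Y$. Choose a compatible complex structure $J$ on $\xi$. Let $J_{\nu}$ be the rotation by $\pi/2$ of $\nu$ in the metric induced by $e$, and put
\[
\iota=\tfrac12(e-JeJ_{\nu}), \qquad \zeta=\tfrac12(e+JeJ_{\nu}).
\]
Since $e(\nu)$ is isotropic, $\iota$ is a complex linear embedding, $\zeta$ takes values in $\iota(\nu)^{\perp}$, and $\zeta^{\ast}d\alpha=-\iota^{\ast}d\alpha$. The maps $\iota+t\zeta$ are monomorphisms. So, up to homotopy, the formal polarization is a formal symplectic normal ending at $\iota$, followed by the path $\iota+t\zeta$, $0 \leq t \leq 1$.

Apply Lemma~\ref{lem:contact}, and carry $\zeta$ along the resulting family by homotopy lifting. At the end $Y$ is a contact submanifold and $\zeta$ is tangent to it. Then $\iota+t\zeta$ is a path of splittings, and the image of $\iota+\zeta$ is a polarization in the given formal class. Theorem~\ref{thm:polarized} finishes the proof.
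\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
In general $\zeta$ must vanish along a link. We solve \eqref{eqn:coiso} by hand near this link and then apply Theorem~\ref{thm:polarized}.

\step{1}{Make $Y$ a contact submanifold.}

Monomorphisms $\Rbb^2 \to \Rbb^{2n+1}$ form, up to homotopy, the Stiefel manifold $V_2(\Rbb^{2n+1})$. Those which are complex linear into $\Cbb^n$ form the sphere $\{(v,iv) : v \in S^{2n-1}\}$. Rotating $iv$ to the last basis vector identifies this sphere with a fiber of $V_2(\Rbb^{2n+1}) \to S^{2n}$. So the pair is $(2n-1)$-connected. Since $\dim Y=2n-1$, a formal symplectic normal exists. By Lemma~\ref{lem:contact} we may assume that $Y$ is a contact submanifold.

\step{2}{Normalize the zeros of $\zeta$.}

The antilinear maps $\nu \to \xi_Y$ form a bundle of real rank $d=2n-2 \geq 4$. A generic section $\zeta$ vanishes transversely along a link. Trivialize $\nu$ near each component $L$, so that $\zeta$ becomes a section of $\xi_Y$ there. Sending the tangent vector of $L$ to the Reeb field of $Y$, and the normal bundle of $L$ to $\xi_Y$ by $d\zeta$, defines an automorphism of $TY|_L$. Orient $L$ so that this automorphism preserves orientation. We call $L$ \emph{even} if its class in $\pi_1(GL^+(d+1))=\Zbb/2$ vanishes.

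We can make every component even. If $L$ is not, insert a full twist in $d\zeta$ along a short arc of $L$. The twisted section on a thin cylinder around the arc has to be joined to the old section across a shell $[0,1]^2 \times S^{d-1}$. Since $S^{d-1}$ is simply connected, this can be done with one new isolated zero. Its type lies in $\pi_d(S^{d-1})=\Zbb/2$. If the type is trivial, we remove the zero.

Otherwise we replace the zero by a small even circle, as follows. A ball is obtained from a tubular neighborhood of an unknotted circle by attaching a $2$-handle. Hence every framing of this circle is realized by a map from the ball to $\Rbb^d$ with no other zeros. The type of this map on the boundary sphere is the framed cobordism class of the circle. By Pontryagin's computation \cite{Pon59}, this class is nonzero exactly when the tangent vector and the framing form a null-homotopic loop of frames, that is, when the circle is even.

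Now isotope the link in $Y$, carrying $\zeta$ and the trivializations along, until it is positively transverse to $\xi_Y$. The components stay even. By the neighborhood theorem for contact submanifolds \cite{Gei08}, each component has a neighborhood in $M$ with coordinates $(z,w,u) \in \Rbb/2\pi\Zbb \times \Cbb^{n-1} \times \Cbb$, inducing the chosen trivialization of $\nu$, in which
\[
Y=\{u=0\}, \qquad \xi=\ker(dz+\lambda_w+\lambda_u).
\]
Here $\lambda_w$ and $\lambda_u$ are the radial Liouville forms. We may assume that the contact form and the complex structures are the standard ones in these coordinates.

Choose an even $k>0$ so large that $\{w=0,\ |u|^2 \leq 2/k\}$ lies in the coordinate neighborhood. Both the loop $d\zeta$ and the loop $e^{-ikz}\,\mathrm{id}$ are null-homotopic in $GL^+(d)$. So without changing the zero set, we can arrange that
\[
\zeta(1)=e^{-ikz}w \quad \text{for } |w| \leq \delta,
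\]
where $\delta>0$ is small. For $0<|w| \leq \delta$ the associated polarization is spanned by the vectors in $\xi$ whose $(w,u)$-components are
\begin{equation} \label{eqn:frame}
e_1=\bigl(w/|w|,\ e^{-ikz}\bigr), \qquad e_2=\bigl(-iw/|w|,\ ie^{-ikz}\bigr).
\end{equation}

\step{3}{Make $Y$ coisotropic near the link.}

Let $f \geq 0$ be a nonincreasing smooth function which equals $\sqrt{2/k}$ near $0$ and vanishes on $[\delta^2/2,\infty)$. Near each component, isotope $Y$ to
\[
Y_1=\{F=0\}, \qquad F=e^{ikz}u-f(|w|^2).
\]
The contact form restricts on $Y_1$ to $(1-\tfrac12kf^2)\,dz+\lambda_w$. Near $w=0$ this is $\lambda_w$, which satisfies \eqref{eqn:coiso} and vanishes only along $\{w=0\}$.

Formula \eqref{eqn:frame} still defines an isotropic plane field along $Y_1 \cap \{w \neq 0\}$. For a vector in $\xi$ with components $(\dot w,\dot u)$ we have $\dot z=-\lambda_w(\dot w)-\lambda_u(\dot u)$, and at points of $Y_1$
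\[
dF=e^{ikz}\dot u+ikf\dot z-2f'\langle w,\dot w\rangle.
\]
For $e_1$ we get $\dot z=0$, and for $e_2$ we get $\dot z=\tfrac12(|w|-f)$. Hence
\[
dF(e_1)=1-2f'|w|, \qquad dF(e_2)=i\bigl(1-\tfrac12kf^2+\tfrac12kf|w|\bigr).
\]
The first number is positive, since $f' \leq 0$. The second is a positive multiple of $i$, since $0 \leq \tfrac12kf^2 \leq 1$ and $w \neq 0$. So the plane field is transverse to $Y_1$.

Thus the complement of the circles $\{w=0\}$ in $Y_1$ is polarized, and its defect set is compact. Apply Theorem~\ref{thm:polarized} to it, with support in $\Ncal$ and away from the circles. The result, together with the circles, is the required submanifold $Y'$.
\end{proof}

\end{document}
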